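\documentclass[aps,prx,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{kam}{Twist theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{From Three Conservation Laws to One:\\
Exact Counts on Expanding Domains and $C^1$ Non-Integrability of the
H\'enon--Heiles System}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The number of $C^1$ conservation laws that are independent almost everywhere
on a region of phase space can only fall as the region grows. Neural
deflation has recently been used to estimate this number, but it did not
separate the integrable H\'enon--Heiles system from its neighbors. Classical
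non-integrability results do not supply the count either: they exclude only
analytic integrals, or integrals that are independent along particular
periodic orbits. We prove that an analytic Hamiltonian with two degrees of
freedom has no second $C^1$ conservation law near a saddle-center loop whose
scattering matrix is not a rotation. For the H\'enon--Heiles family this gives
a sharp result. At every parameter value above the separable one, including
the classical value, the count is one, and it reaches one strictly below the
saddle energy. We also determine the count on expanding boxes. For all but
countably many parameters between the separable and classical values, it drops
directly from three to one when the box captures the equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

Each independent conservation law of a dynamical system removes one dimension
from its motion. How many such laws exist depends on the region considered. A
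$d$-dimensional flow has $d-1$ of them near any regular point, whereas a
Hamiltonian system is usually expected to keep only its energy on the whole
phase space.

Adriazola, Kevrekidis, Kevrekidis, and Zhu~\cite{AKKZ} turned this contrast
into a continuation problem. They defined $\nu(U)$ as the largest number of
$C^1$ conservation laws on $U$ that are independent almost everywhere, and
estimated it on nested domains by neural deflation~\cite{ZZK}. Their main
benchmark is the H\'enon--Heiles family~\cite{HH}
\begin{equation}\label{eq:HH}
H_\epsilon=\tfrac12(p_x^2+p_y^2)+\tfrac12(x^2+y^2)+x^2y-\epsilon y^3 ,
\end{equation}
which is separable at $\epsilon=-1/3$ and classical at $\epsilon=1/3$. They
observed a fall from three laws to two, and then to one when $\epsilon$ is far
enough from $-1/3$. Closer to $-1/3$ the second fall was not resolved, and they
concluded that the method is not a sharp test of integrability.

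The missing value cannot be read off from the classical results on
Eq.~\eqref{eq:HH}. A $C^1$ conservation law may be degenerate on any null set,
such as a family of periodic orbits or a horseshoe, and still count toward
$\nu$. This leads to the question studied here:
\begin{quote}\itshape
For a given Hamiltonian, can one exhibit a set of positive volume on which
every $C^1$ conservation law depends on the energy, and use it to determine
$\nu$ exactly as the domain expands?
\end{quote}

We construct such sets from KAM tori. Theorem~\ref{thm:loop} does so near any
saddle-center loop that satisfies the usual condition for analytic
non-integrability. Theorem~\ref{thm:global} deduces that $\nu(\R^4)=1$ for
\emph{every} $\epsilon>-1/3$. To our knowledge, this was not previously proved
for any member of the family. Theorem~\ref{thm:boxes} determines the whole
function $r\mapsto\nu(U_r)$ on the boxes of Ref.~\cite{AKKZ} for all but
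countably many $\epsilon\in(-1/3,1/3)$, and shows that it never takes the value
two. No numerical computation is used.

Section~\ref{sec:background} gives definitions and reviews earlier work.
Section~\ref{sec:method} states the general results, and
Section~\ref{sec:applications} applies them to the H\'enon--Heiles system and
the double pendulum. Section~\ref{sec:conclusion} lists what remains open. The
proofs are in the appendices.

\section{\label{sec:background}Background and motivation}

\subsection{Conservation laws and their functional independence}

Consider $\dot\bx=\mathbf f(\bx)$ on a connected open set
$\Omega\subset\R^d$. A \emph{conservation law} on an open set $U\subset\Omega$
is a function $I\in C^1(U)$ with $\mathbf f\cdot\nabla I=0$. As in
Ref.~\cite{AKKZ}, $\nu(U)$ is the largest number of such functions whose
gradients are linearly independent almost everywhere on $U$.

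Suppose that $\mathbf f$ comes from a nonconstant analytic Hamiltonian $H$. Let
$\cT$ be a compact invariant set of positive volume that contains no
equilibrium. We call $\cT$ \emph{blocking} if every conservation law $I$ defined
near $\cT$ has $\nabla I$ parallel to $\nabla H$ throughout $\cT$. In that case
\begin{equation}
\nu(U)=1\qquad\text{for every open }U\supset\cT .
\end{equation}

\subsection{Saddle-center loops and their scattering matrix}

Let $H$ be real analytic with two degrees of freedom. An equilibrium $O$ is a
\emph{saddle-center} if its eigenvalues are $\pm\lambda$ and $\pm i\omega$, with
$\lambda,\omega>0$. A \emph{loop} $\Gamma$ is the union of $O$ and an orbit
homoclinic to it.

By a theorem of Moser and R\"ussmann~\cite{Moser58,Russmann}, there are analytic
canonical coordinates $(u,v,z)$ near $O$, with $z\in\R^2$, in which $H$ depends
only on $s=uv$ and $J=|z|^2/2$. After changing the signs of $H$ and of
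individual coordinates if necessary, we may write
\begin{equation}\label{eq:normal}
h:=H-H(O)=\mathcal H(s,J)=-\sigma\lambda s+\omega J+O(s^2+J^2),
\qquad\sigma=\pm1 .
\end{equation}
We may also assume that $\Gamma$ leaves along the positive $u$-axis, that it
returns along the positive $v$-axis, and that $z$ rotates with angular velocity
$\sigma\partial_J\mathcal H$. Thus $\sigma=1$ means that $H<H(O)$ in the sector
between the two ends of the loop.

For small $\delta>0$, both $\Sigma^{\rm out}=\{u=\delta\}$ and
$\Sigma^{\rm in}=\{v=\delta\}$ have coordinates $(h,z)$. The flow along $\Gamma$
from the first section to the second gives analytic area-preserving maps
\begin{equation}\label{eq:global}
G_h(z)=Mz+O(|h|+|z|^2),\qquad\det M=1 .
\end{equation}
The matrix $M$ is the \emph{scattering matrix}. We call $\Gamma$
\emph{reflecting} if $M$ is not a rotation.

\subsection{Related work}

Ziglin~\cite{Ziglin}, Ito~\cite{Ito}, and Morales-Ruiz, Ramis, and
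Sim\'o~\cite{MRS} excluded holomorphic or meromorphic second integrals for
H\'enon--Heiles systems. Lerman~\cite{Lerman} and Mielke, Holmes, and
O'Reilly~\cite{MHO} found horseshoes near reflecting loops, which exclude
real-analytic integrals. Grotta Ragazzo related the condition on $M$ to a
one-dimensional reflection coefficient~\cite{GR94}, and studied the stability of
loops through invariant curves of a limiting return map~\cite{GR97}. Our
description of the return map and our reflection calculation follow these
works. For smooth integrals, chaos alone is not an obstruction in
general~\cite{BT}.

Llibre and Jim\'enez-Lara~\cite{LJ} studied $C^1$ integrals of H\'enon--Heiles
systems through the multipliers of periodic orbits. That criterion forces
$\nabla I$ and $\nabla H$ to be dependent along the orbits in question. These
form a null set, so it gives no bound on $\nu$. The same limitation is noted in
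a recent application~\cite{SL}. Genericity theorems such as that of Markus and
Meyer~\cite{MM} do not address a specified Hamiltonian.

The breakup of resonant tori as an obstruction to integrability goes back to
Poincar\'e. Arnaud, Massetti, and Sorrentino~\cite{AMS} and Fierobe and
Sorrentino~\cite{FS} showed that, in analytic families of twist maps, such a
torus exists either for all parameters or for a discrete set of them.
Lemma~\ref{lem:dichotomy} is a local version of their result. Our main step is
to use the \emph{energy} of one fixed system as the parameter, and to show that
resonant tori near a reflecting loop cannot be continued far beyond the saddle
energy.

\section{\label{sec:method}Counting conservation laws over expanding domains}

\subsection{Persistence of the flow-box laws}

We first record a lower bound. The idea that escaping orbits carry integrals is
familiar from scattering theory~\cite{GZ}.

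\begin{proposition}\label{prop:escape}
Let $\mathbf f$ be smooth, and let $U$ be bounded and open with
$\overline U\subset\Omega$. If almost every point of $U$ leaves $\overline U$ in
both time directions, then $\nu(U)=d-1$. This holds, in particular, if the flow
preserves a smooth positive density and some $\ell\in C^1(\Omega)$ satisfies
$\mathbf f\cdot\nabla\ell>0$ on $U$.
\end{proposition}

Orbits may reenter $U$ any number of times. The proof is in
Appendix~\ref{app:escape}.

\subsection{Resonant circles and KAM circles}

Let $\T=\R/2\pi\mathbb Z$. A \emph{twist family} is a family of injective maps
$F_e(\theta,w)=(\theta_1,w_1)$ that is real analytic in $(e,\theta,w)$ on an open
set $\mathcal D\subset\R\times\T\times\R$. We require that $\det DF_e=1$, that
$\partial_w\theta_1$ has a constant nonzero sign, and that $\theta_1-\theta$ is
given as a real-valued function on $\mathcal D$.

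An \emph{invariant circle} is a $C^1$ graph $w=\gamma(\theta)$ that $F_e$ maps to
itself. The induced map $g(\theta)=\theta_1(\theta,\gamma(\theta))$ has $g'>0$,
and its rotation number $\rho$ satisfies
\begin{equation}\label{eq:rotation}
|g^n(\theta)-\theta-n\rho|<2\pi\qquad\text{for all }\theta\text{ and }n\ge1 .
\end{equation}
The rotation number is continuous and monotone in $g$. If $g<\tilde g$ and one
of the two rotation numbers is not in $2\pi\Q$, the inequality between them is
strict~\cite[Sec.~11.1]{KH}. We call the circle \emph{resonant} if
$\rho=2\pi m/n$ and $g^n(\theta)\equiv\theta+2\pi m$. We call it a \emph{KAM
circle} if $g$ is conjugate to an irrational rotation.

We use Moser's small-twist theorem, together with the standard measure
estimate~\cite{Moser62,SM,Poschel}.

\begin{kam}
Fix a real-analytic function $\varpi(w)$ with $\varpi'\neq0$ on a compact
interval, a complex neighborhood of the corresponding annulus, and a positive
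slope bound. There is $c>0$ such that the following holds for all
$\rho_0\in\R$ and $0<\eta\le1$. Every real-analytic exact area-preserving map
that is within $c\eta$ of
$(\theta,w)\mapsto(\theta+\rho_0+\eta\varpi(w),w)$ on that neighborhood has KAM
circles that obey the slope bound and cover a set of positive area in the
annulus.
\end{kam}

The next two lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:dichotomy}
Let $F_e$ be a twist family, $E$ a compact interval, and $\rho\in2\pi\Q$. Let
$\cK\subset\mathcal D$ be a compact subset of $E\times\T\times\R$. Assume that
every resonant circle in $\cK$ with rotation number $\rho$ lies in the interior
of $\cK$ relative to $E\times\T\times\R$. Then the set $S_\rho$ of parameters
for which such a circle exists is either finite or all of $E$. In the second
case, the circles can be chosen analytic in $(e,\theta)$ near each point of $E$.
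\end{lemma}

\begin{lemma}\label{lem:blocking}
Let $F_e$ be a twist family of return maps of a Hamiltonian flow with two
degrees of freedom, where $e$ is a nonconstant affine function of the energy.
For each $e$ in an interval, take a collection of KAM circles covering positive
area, all within one compact subset of $\mathcal D$. Let $\cT$ be the closure of
the union of the trajectories through these circles.
\begin{enumerate}
\item[(a)] $\cT$ has positive volume, and $\nu(U)\le2$ for every open
$U\supset\cT$.
\item[(b)] If $\cT$ is not blocking, then one of the circles, say $C$ at
$e=e_0$, has the following property. Every neighborhood of $\{e_0\}\times C$
contains resonant circles with one common rotation number, for all $e$ in an
interval around $e_0$. This rotation number can be taken arbitrarily close to
that of $C$.
\end{enumerate}
\end{lemma}

\subsection{An obstruction of positive volume}

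\begin{theorem}[$C^1$ non-integrability near a reflecting loop]\label{thm:loop}
Let $H$ be a real-analytic Hamiltonian with two degrees of freedom, and let
$\Gamma$ be a reflecting loop of a saddle-center $O$. Then every neighborhood of
$\Gamma$ contains a blocking set, on which $\sigma(H-H(O))<0$. In particular,
$\nu(U)=1$ for every open $U\supset\Gamma$.
\end{theorem}

The proof, in Appendix~\ref{app:loop}, runs as follows. There are KAM tori near
$\Gamma$ on one side of the saddle energy. By Lemma~\ref{lem:blocking}, a second
conservation law would make a nearby resonant torus persist over an interval of
energies. By Lemma~\ref{lem:dichotomy}, that torus would then persist across the
saddle energy. Far enough on the other side, its section curve and the image of
this curve under $M$ would both have to be nearly round. This is impossible
unless $M$ is a rotation.

\section{\label{sec:applications}Applications}

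\subsection{H\'enon--Heiles system}

At $\epsilon=-1/3$, the variables $q_\pm=y\pm x$ satisfy
$\ddot q_\pm=-q_\pm-q_\pm^2$. The two mode energies $A_\pm$, normalized so that
$A_++A_-=H_{-1/3}$, are independent global conservation laws.

\subsubsection{Energy sublevel sets and the global count}

Let $U_h^{\rm en}$ be the component of $\{H_\epsilon<h\}$ that contains the
origin. For $\epsilon>-2/3$ there are saddle-centers at the energy
$(1+\epsilon)/8$, which is the escape energy when $|\epsilon|\le1/3$.

\begin{theorem}[Sharp loss of the second law]\label{thm:global}
For every $\epsilon>-1/3$ there is $h_*<(1+\epsilon)/8$ such that
$\nu(U_h^{\rm en})=1$ for all $h>h_*$. Moreover,
\[
\nu(\R^4)=1\qquad\text{for every real }
\epsilon\notin\{-2,\,-\tfrac23,\,-\tfrac49,\,-\tfrac13\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:global}. On the range $\epsilon\ge-1/3$ of
Ref.~\cite{AKKZ}, a second global $C^1$ law therefore exists if and only if
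$\epsilon=-1/3$. For $\epsilon=-0.3$ and $-0.27$, no breakdown was resolved
there on the tested sublevel sets. The theorem shows that it occurs before the
escape energy in both cases.

\subsubsection{Rectangular boxes around a regular point}

We use the open boxes $U_r^{\rm rec}=(1,1,0,0)+(-r,r)^4$, which contain the
origin exactly when $r>1$.

\begin{theorem}[Exact count on expanding boxes]\label{thm:boxes}
For the system~\eqref{eq:HH}, the following statements hold.
\begin{enumerate}
\item[(i)] For every $\epsilon$ and $0<r\le1$, $\nu(U_r^{\rm rec})=3$.
\item[(ii)] For $-1/3<\epsilon\le2/3$ and $r>3/2$, $\nu(U_r^{\rm rec})=1$.
\item[(iii)] For $-1/3\le\epsilon<1/3$, every open set $U$ containing the origin
has $\nu(U)\le2$, with equality at $\epsilon=-1/3$.
\item[(iv)] There is a countable set $\mathcal N$ such that, for
$\epsilon\in(-1/3,1/3)\setminus\mathcal N$, every open set $U$ containing the
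origin has $\nu(U)=1$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:boxes}. For the parameters in (iv), both
continuation problems of Ref.~\cite{AKKZ} are solved completely:
\begin{equation}
\nu(U_r^{\rm rec})=\begin{cases}3,&r\le1,\\ 1,&r>1,\end{cases}
\qquad\qquad
\nu(U_h^{\rm en})=1\quad\text{for all }h>0 .
\end{equation}
For these parameters, a second candidate with small loss on a domain containing
the origin can only be an approximate invariant. For an exceptional
$\epsilon\in(-1/3,1/3)$, a range of boxes with two laws is not excluded, but it
must lie within $1<r\le3/2$.

\subsection{Double pendulum}

Reference~\cite{AKKZ} also considers the double pendulum on boxes of radius $r$
centered at $(\theta_1,\theta_2,\omega_1,\omega_2)=(0,0,0.2,0)$. Its third
candidate deteriorates before the box reaches the equilibrium at $r=0.2$. For
$r\le0.2$, however, $\dot\theta_1=\omega_1>0$ on the open box, and the flow
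preserves the Liouville measure. Proposition~\ref{prop:escape} with
$\ell=\theta_1$ gives $\nu=3$. The early deterioration therefore does not
correspond to a decrease of $\nu$.

\section{\label{sec:conclusion}Conclusion and future work}

The condition on a saddle-center loop that was known to exclude analytic
integrals also excludes $C^1$ integrals that are independent almost everywhere.
For the H\'enon--Heiles family with $\epsilon\ge-1/3$, this singles out the
integrable parameter exactly. The obstruction we find consists of regular
motions, the KAM tori. A second law can thus fail at places that a chaos
indicator would not mark.

Several questions remain. We do not know whether $\mathcal N$ can be taken
empty, or whether the classical system has $\nu=1$ at arbitrarily small energy.
Of the four values omitted in Theorem~\ref{thm:global}, $-2$ and $-1/3$ are
integrable, while our criterion does not decide $-2/3$ and $-4/9$. We also give
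no positive lower bound on the deflated loss. Such a bound, in terms of network
size, would connect the exact count to the losses seen in training.

\appendix

\section{\label{app:escape}Proof of Proposition~\ref{prop:escape}}

Let $\phi^t$ be the flow, and suppose that $\bx\in U$ leaves $\overline U$ in
both time directions. Choose $t_-<0<t_+$ with
$\phi^{t_\pm}(\bx)\notin\overline U$. If $\bx$ is periodic, we can take
$t_+-t_-$ smaller than its period, because the complement of $\overline U$ is
open. For a small closed transverse disc $D$ centered at $\bx$, the map
$(t,\mathbf y)\mapsto\phi^t(\mathbf y)$ then embeds $[t_-,t_+]\times D$ as a tube
whose ends miss $\overline U$.

Let $\chi$ be a smooth cutoff supported in the interior of $D$ and equal to one
near its center. Define $d-1$ functions by $\chi(\mathbf y)y_i$ in the tube and
by zero elsewhere. They are smooth near $\overline U$, conserved there, and
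independent near $\bx$.

Countably many such maps $\mathbf I_k:U\to\R^{d-1}$ suffice to give, at almost
every point, some $D\mathbf I_k$ of full rank. Rescale them so that
$\|\mathbf I_k\|_{C^1}\le2^{-k}$, and put $\mathbf I=\sum_kc_k\mathbf I_k$, with
the $c_k$ independent and uniform on $[0,1]$. Where a maximal minor of
$D\mathbf I_k$ is nonzero, the same minor of $D\mathbf I$ is a polynomial in
$c_k$ with nonzero leading coefficient. It is therefore nonzero almost surely.
By Fubini's theorem, almost every choice of coefficients gives rank $d-1$ almost
everywhere. Since $\mathbf f\ne0$ almost everywhere, $\nu(U)=d-1$.

For the last assertion, let $A$ be the compact set of points whose forward
orbits stay in $\overline U$, and let $m$ be the invariant measure. The set
$\phi^1(A)\subset A$ has the same measure as $A$, so
$\int_A(\ell\circ\phi^1-\ell)\,dm=0$. The integrand is nonnegative on $A$ and
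positive on $A\cap U$. Hence $A\cap U$ is null. The same argument applies in
backward time. \qed

\section{\label{app:lemmas}Proofs of Lemmas~\ref{lem:dichotomy}
and~\ref{lem:blocking}}

Write $\mathsf a=\partial_\theta\theta_1$, $\mathsf b=\partial_w\theta_1$, and
$\mathsf d=\partial_ww_1$. Along an invariant circle, use the frame
$(\partial_\theta+\gamma'\partial_w,\ \partial_w)$. Since $\det DF_e=1$, in this
frame
\begin{equation}\label{eq:frame}
DF_e=\begin{pmatrix}g'&\mathsf b\\0&1/g'\end{pmatrix},\qquad
g'=\mathsf a+\mathsf b\,\gamma',\qquad
1/g'=\mathsf d-\mathsf b\,\gamma'\circ g .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
The positivity of $g'$ and $1/g'$ in Eq.~\eqref{eq:frame} bounds $\gamma'$ from
both sides, uniformly over invariant circles in $\cK$. This is Birkhoff's
Lipschitz estimate. It follows that $g'$ and $1/g'$ are uniformly bounded.

Let $\rho=2\pi m/n$ and write $F_e^n=(\theta_n,w_n)$. Multiplying $n$ matrices of
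the form~\eqref{eq:frame} expresses $\partial_w\theta_n$ as a sum of $n$ terms
with the sign of $\mathsf b$. Thus $|\partial_w\theta_n|$ has a uniform positive
lower bound on these circles.

Let $e_*$ be an accumulation point of $S_\rho$. By the Arzel\`a--Ascoli theorem,
there are distinct $e_k\to e_*$ whose resonant circles converge uniformly to a
Lipschitz graph $\gamma_*$ in $\cK$. This graph is invariant under $F_{e_*}$, and
on it $(\theta_n,w_n)=(\theta+2\pi m,w)$ and $\partial_w\theta_n\ne0$. By the
implicit function theorem, the equation $\theta_n=\theta+2\pi m$ has a unique
solution $w=\gamma(e,\theta)$ near $\gamma_*$, and this solution is analytic. In
particular, $\gamma_*$ is a resonant circle, so it lies in the relative interior
of $\cK$.

For each $\theta$, the analytic function
\[
e\longmapsto w_n(e,\theta,\gamma(e,\theta))-\gamma(e,\theta)
\]
vanishes at $e_k$ for all large $k$, and hence identically. The graph of
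$\gamma(e,\cdot)$ is therefore exactly the set of points near $\gamma_*$ with
$(\theta_n,w_n)=(\theta+2\pi m,w)$. The map $F_e$ preserves this condition, so
the graph is a resonant circle for all $e$ near $e_*$.

Thus $S_\rho$ contains a neighborhood of $e_*$ in $E$. The set of accumulation
points of $S_\rho$ is open and closed in $E$, so it is empty or equal to $E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocking}]
(a) The trajectories lie in the flow-out of a compact part of the section over a
bounded time. Hence $\cT$ is compact, invariant, and free of equilibria. Its
intersection with the three-dimensional section is closed and has positive
measure by Fubini's theorem, so $\cT$ has positive volume.

Each KAM circle generates a $C^1$ two-torus with a dense orbit. Every
conservation law is constant on this torus, so any three gradients are dependent
on it. By continuity they are dependent on $\cT$.

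(b) Suppose that $\cT$ is not blocking. Then some conservation law $I$ has
$\nabla I$ independent of $\nabla H$ at a point of $\cT$. By continuity and
invariance, we may take this point on one of the circles $C$. Restrict $I$ to
the section. Near $\{e_0\}\times C$ it is invariant under $F_e$, and its
differential in $(\theta,w)$ is nonzero at the chosen point.

The zeros of this differential form a closed invariant subset of $C$. Every
orbit in $C$ is dense, so there are none. Since $I$ is constant on the graph
$C$, say $I=c_0$, it follows that $\partial_wI\neq0$ on $C$. For $(e,c)$ near
$(e_0,c_0)$, the level set $I=c$ near $C$ is thus an invariant circle. Its
rotation number $\rho(e,c)$ is continuous.

By the twist condition, the induced circle maps are strictly monotone in $c$.
Since $\rho(e_0,c_0)\notin2\pi\Q$, there are $c_\pm$ arbitrarily close to $c_0$
with $\rho(e_0,c_-)<\rho(e_0,c_+)$. Choose $\rho\in2\pi\Q$ strictly between these
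values. For every $e$ near $e_0$, some level between $c_-$ and $c_+$ has
rotation number $\rho$.

Finally, differentiate $I\circ F_e=I$ in $w$ along this level.
Equation~\eqref{eq:frame} gives $(\partial_wI)\circ g=g'\,\partial_wI$, so $g$
preserves the measure $d\theta/|\partial_wI|$. This measure has a continuous
positive density, so $g$ is conjugate to a rotation. The circle is therefore
resonant.
\end{proof}

\section{\label{app:loop}Proof of Theorem~\ref{thm:loop}}

\emph{Step 1: the rescaled return map.}
Let $R_\phi$ denote rotation by $\phi$. By the singular value decomposition, a
rotation of the $z$-plane gives
$M=R_\phi\operatorname{diag}(\alpha,\alpha^{-1})$. Here $\alpha>1$, because
$\Gamma$ is reflecting.

Solve Eq.~\eqref{eq:normal} for $s=s(h,J)$. A point of $\Sigma^{\rm in}$ with
small $s>0$ reaches $\Sigma^{\rm out}$ after the time
$\log(\delta^2/s)/|\partial_s\mathcal H|$. Since
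$\partial_Js=\sigma\partial_J\mathcal H/|\partial_s\mathcal H|$, the variable $z$
turns during this time through the angle
\[
\Theta=\partial_Js\;\log(\delta^2/s).
\]
The return map to $\Sigma^{\rm out}$ is $G_h$ followed by this rotation. For
small $\eta>0$, put
\[
z=\sqrt{2\eta/\omega}\;\zeta,\qquad h=\eta(e-\sigma),\qquad
\kappa=\omega/\lambda,\qquad\psi(t)=\sigma\kappa\log(1+\sigma t).
\]
For either sign $\sigma$, the function $\psi$ is an increasing diffeomorphism of
$\{1+\sigma t>0\}$ onto $\R$, with $\psi(0)=0$. We have
$s=(\eta/\lambda)[1+\sigma(|\zeta|^2-e)+O(\eta)]$ and
$\partial_Js=\sigma\kappa+O(\eta)$. Therefore
\[
\Theta=\sigma\kappa\log(\lambda\delta^2/\eta)-\psi(|\zeta|^2-e)
+O(\eta|\log\eta|),
\]
while Eq.~\eqref{eq:global} becomes $\zeta\mapsto M\zeta+O(\sqrt\eta)$.

The matrix $B=R_\tau\operatorname{diag}(\alpha,\alpha^{-1})$ has trace
$(\alpha+\alpha^{-1})\cos\tau$. Fix $\tau$ so that $B$ is conjugate to an
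irrational rotation. Choose $\eta_j\to0$ with
$\phi+\sigma\kappa\log(\lambda\delta^2/\eta_j)\equiv\tau\pmod{2\pi}$. The rescaled
return maps $F_e^j$ then converge to
\[
F_e^\infty(\zeta)=R_{-\psi(|B\zeta|^2-e)}\,B\zeta .
\]
The estimates above also hold for complex arguments. Hence the convergence is
uniform on a complex neighborhood of each compact subset of
$\{(e,\zeta):1+\sigma(|B\zeta|^2-e)>0\}$.

In the coordinates $\zeta=\sqrt w\,(\cos\theta,\sin\theta)$, the limit is
\begin{equation}\label{eq:model}
w_1=a(\theta)\,w,\qquad
\theta_1=g_0(\theta)-\psi\bigl(a(\theta)w-e\bigr).
\end{equation}
Here $a(\theta)=\alpha^2\cos^2\theta+\alpha^{-2}\sin^2\theta$, and $g_0$ lifts
the action of $B$ on rays. Its rotation number $\rho_0$ is not in $2\pi\Q$. Note
that $\partial_w\theta_1=-a\psi'<0$. We choose the lifts of $F_e^j$ that converge
to Eq.~\eqref{eq:model}.

\emph{Step 2: KAM circles near $e=0$.}
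Write $B=PR_{\rho_0}P^{-1}$ with $\det P=1$. In the variable $Z=P^{-1}\zeta$,
the map $F_0^\infty$ is $R_{\rho_0}$ followed by the time-one map of a
Hamiltonian whose leading term is a nonzero multiple of $|PZ|^4$. The first
Birkhoff coefficient $b$ is a nonzero multiple of the average of $|PZ|^4$ over
the unit circle. Thus $b\ne0$, and in Birkhoff coordinates
\[
F_0^\infty(Z)=R_{\rho_0+b|Z|^2}Z+O(|Z|^4).
\]

Rescale the annulus $\varrho\le|Z|^2\le2\varrho$ to unit size. The twist is then
of order $\varrho$ and the error is $O(\varrho^{3/2})$. Fix $\varrho$ so small
that the twist theorem applies with room to spare, and call the annulus
$\mathcal A$. The theorem also applies to $F_e^j$ for $0\le e\le e_1$, with $e_1$
small and $j$ large. These maps are exact, because they preserve area on a disc
containing $\mathcal A$. For small $\varrho$ and a small slope bound, the
resulting circles are $C^1$-close to centered ellipses after rescaling. They are
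therefore graphs in the coordinates $(\theta,w)$.

On $\mathcal A$, the function $\psi(aw)$ is bounded and has a positive minimum.
After decreasing $e_1$ and increasing $j$, the difference
$g_0(\theta)-\theta_1$ on $\mathcal A$ lies between two fixed positive constants.
By strict monotonicity at $\rho_0$, the rotation numbers of all these KAM
circles lie in the interior of a fixed interval $[\rho_1,\rho_2]$ with
$\rho_2<\rho_0$.

\emph{Step 3: a compact region for the continuation.}
Choose constants in the following order.
\begin{enumerate}
\item Take $L>\max|g_0(\theta)-\theta|+|\rho_1|+|\rho_2|+2\pi+1$, so large that
also $|\psi(aw-e)|<L$ on $[0,e_1]\times\mathcal A$. Put
$L'=\max\{|t|:|\psi(t)|\le L\}$.
\item Take $e_2>e_1$ with $\alpha^2(e_2-L')>e_2+L'+1$. This is possible because
$\alpha>1$.
\item Take an integer $N$ with $N(\rho_0-\rho_2)>4\pi+1$. Then take
$\delta_1\in(0,1)$ so small that the $N$th iterate of $g_0-2\delta_1$ is at least
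$g_0^N-1$.
\item Take $w_*\in(0,1)$ so small that $w>w_*$ on $\mathcal A$ and
$\psi\bigl((2\alpha^2)^Nw_*\bigr)\le\delta_1$.
\end{enumerate}
Define the compact set
\[
\cK=\bigl\{(e,\theta,w):\ 0\le e\le e_2,\ \ w\ge w_*,\ \
|\psi(a(\theta)w-e)|\le L\bigr\}.
\]
None of these choices depends on $j$. Now fix $j$ so large that $F_e^j$ is a
twist family near $\cK$, and that each of its components differs from
Eq.~\eqref{eq:model} by less than $\min(\delta_1,w_*)$ on $\cK$.

Consider an invariant circle of $F_e^j$ in $\cK$ with rotation number
$\rho\in[\rho_1,\rho_2]$. We show that it lies in the relative interior of
$\cK$. Equation~\eqref{eq:rotation} with $n=1$ gives, along the circle,
\[
|\psi(aw-e)|\le|g_0(\theta)-\theta|+|\rho|+2\pi+\delta_1<L .
\]
Suppose next that the circle contains a point $(\theta_0,w_*)$. Its iterates
satisfy $w_{k+1}\le\alpha^2w_k+w_*\le2\alpha^2w_k$. Since $e\ge0$, we obtain
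$\psi(a(\theta_k)w_k-e)\le\delta_1$ for $0\le k<N$. Hence
$\theta_{k+1}\ge g_0(\theta_k)-2\delta_1$, and
\[
\theta_N-\theta_0\ge g_0^N(\theta_0)-\theta_0-1>N\rho_0-2\pi-1>N\rho+2\pi .
\]
This contradicts Eq.~\eqref{eq:rotation}. Lemma~\ref{lem:dichotomy} therefore
applies with $E=[0,e_2]$.

\emph{Step 4: no such circle exists at $e=e_2$.}
On such a circle we would have $|a(\theta)w-e_2|\le L'$. Each of its points is
the image of another, so $w\le e_2+L'+1$ all along it. At $\theta=\pi/2$,
however, $a=\alpha^{-2}$ and thus $w\ge\alpha^2(e_2-L')$. These two bounds
contradict the choice of $e_2$.

By Lemma~\ref{lem:dichotomy}, $S_\rho$ is finite for every
$\rho\in[\rho_1,\rho_2]\cap2\pi\Q$. Apply Lemma~\ref{lem:blocking} to the KAM
circles of Step~2 with $e\in[e_1/2,e_1]$. They lie in the interior of $\cK$, so
the alternative in part (b) would place an interval inside one of the sets
$S_\rho$. The resulting set $\cT$ is therefore blocking.

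We may assume $e_1<1$, and then $\sigma h=\eta_j(\sigma e-1)<0$ on $\cT$. Between
the sections, the orbits of $\cT$ follow $\Gamma$ at distance
$O(\sqrt{\eta_j})$. Near $O$ they satisfy $0<u,v\le\delta$, $uv=O(\eta_j)$, and
$|z|=O(\sqrt{\eta_j})$. Hence $\cT$ lies in any prescribed neighborhood of
$\Gamma$ once $j$ is large. \qed

\section{\label{app:global}Proof of Theorem~\ref{thm:global}}

Write $\bq=(x,y)$ and $V_3=x^2y-\epsilon y^3$. Let $\bq_*\neq0$ be an equilibrium
position, so that $\nabla V_3(\bq_*)=-\bq_*$. By homogeneity, the line
$\bq=X\bq_*$ is invariant and carries the equation $\ddot X=-X+X^2$. This
equation has the homoclinic solution
\begin{equation}\label{eq:loop}
X(t)=1-\tfrac32\operatorname{sech}^2(t/2).
\end{equation}
The Hessian $D^2V_3(\bq_*)$ has the eigenvalue $-2$ along $\bq_*$ and has trace
$2(1-3\epsilon)y_*$. Call its other eigenvalue $\beta$. We use
\begin{equation}\label{eq:beta}
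\begin{aligned}
\bq_*&=\tfrac12\bigl(\sqrt{2+3\epsilon},\,-1\bigr),&
\beta&=1+3\epsilon,&&\text{if }\epsilon>-\tfrac23,\\
\bq_*&=\bigl(0,\,1/(3\epsilon)\bigr),&
\beta&=2/(3\epsilon),&&\text{if }\epsilon<-\tfrac23 .
\end{aligned}
\end{equation}
In both cases $\beta>-1$, so the equilibrium $O$ is a saddle-center with
$\lambda=1$ and $\omega^2=1+\beta$. Inside the loop in the $(X,\dot X)$-plane the
energy is below $H_\epsilon(O)$, so $\sigma=1$.

Variations normal to the line are tangent to the energy level and satisfy
\begin{equation}\label{eq:nve}
\ddot\xi+\bigl[\omega^2-\tfrac32\beta\operatorname{sech}^2(t/2)\bigr]\xi=0 .
\end{equation}
Let $\xi_0$ be the solution asymptotic to $e^{i\omega t}$ as $t\to-\infty$. As
$t\to+\infty$ it is asymptotic to $c_+e^{i\omega t}+c_-e^{-i\omega t}$, where
$|c_+|^2-|c_-|^2=1$. The classical formula for this
potential~\cite[\S25]{LL} gives
\begin{equation}\label{eq:reflection}
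|c_-|^2=\frac{\cos^2\bigl(\frac\pi2\sqrt{1-24\beta}\bigr)}
{\sinh^2\bigl(2\pi\sqrt{1+\beta}\bigr)} ,
\end{equation}
where the cosine becomes a hyperbolic cosine for $\beta>1/24$.

We check that $c_-\ne0$ makes the loop reflecting. For a real solution of
Eq.~\eqref{eq:nve}, let $z'(t)$ be the $z$-component of the corresponding
variation in the coordinates of Eq.~\eqref{eq:normal}. Its length is constant
along each of the two local branches of the loop, and $M$ maps its value on
$\Sigma^{\rm out}$ to its value on $\Sigma^{\rm in}$. The $(\xi,\dot\xi)$-plane
is the center plane of $O$. Comparing the two expressions for the Hessian of
$H_\epsilon$ on that plane gives
$\omega|z'|^2-(\dot\xi^2+\omega^2\xi^2)\to0$ as $t\to\pm\infty$.

If $M$ were a rotation, every real solution would therefore have the same
amplitude at both ends. For $\operatorname{Re}(c\,\xi_0)$, this means that
$|c|=|c\,c_++\overline{c\,c_-}|$ for all complex $c$. That forces $c_+c_-=0$, and
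hence $c_-=0$.

For $\beta>-1$, Eq.~\eqref{eq:reflection} vanishes only at $\beta=0$ and
$\beta=-1/3$. By Eq.~\eqref{eq:beta}, these values correspond to
$\epsilon=-1/3$, $-4/9$, and $-2$. For every other $\epsilon\neq-2/3$,
Theorem~\ref{thm:loop} provides a blocking set $\cT$, so $\nu(\R^4)=1$.

Now let $\epsilon>-1/3$. Since $\sigma=1$,
\[
h_*:=\max_{\cT}H_\epsilon<H_\epsilon(O)=|\bq_*|^2/6=(1+\epsilon)/8 .
\]
By construction, every orbit in $\cT$ follows the whole loop, so it passes
through a point with $\bq$ close to $0$. The energy increases along the segment
from the origin to such a point. Hence $\cT\subset U_h^{\rm en}$ for every
$h>h_*$. \qed

\section{\label{app:boxes}Proof of Theorem~\ref{thm:boxes}}

For $r\le1$ we have $-\dot p_x=x(1+2y)>0$ on $U_r^{\rm rec}$.
Proposition~\ref{prop:escape} with $\ell=-p_x$ gives (i).

On the loop~\eqref{eq:loop}, $-1/2\le X\le1$ and $\dot X^2\le1/3$. For
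$-1/3<\epsilon\le2/3$ we also have $0<x_*\le1$ and $y_*=-1/2$. The loop thus lies
in $U_r^{\rm rec}$ for $r>3/2$, and it is reflecting by
Appendix~\ref{app:global}. Theorem~\ref{thm:loop} gives (ii).

For (iii) and (iv), it suffices to treat $\epsilon\in E=[-1/3,\epsilon_1]$ with
$\epsilon_1<1/3$ fixed, since countably many such intervals cover the range.

\emph{Step 1: the return map at low energy.}
Scale all variables by $\sqrt h$ and put $\ba=(\bq+i\mathbf p)/\sqrt2$. The
energy level $h$ becomes $|\ba|^2+\sqrt h\,V_3=1$. Let $Q$ be the symmetric
bilinear map with $Q(\bq,\bq)=\nabla V_3(\bq)$. The linear motion and its first
correction are
\[
\bq^{(1)}=\sqrt2\operatorname{Re}(\ba e^{-it}),\qquad
\bq^{(2)}=\tfrac13\operatorname{Re}\bigl(Q(\ba,\ba)e^{-2it}\bigr)-Q(\ba,\bar\ba).
\]
Second-order averaging is a canonical change of variables of the form
$\mathrm{id}+O(\sqrt h)$. It turns the Hamiltonian into
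$|\ba|^2+hK+O(h^{3/2})$, where
\[
K=\tfrac12\bigl\langle\nabla V_3(\bq^{(1)})\cdot\bq^{(2)}\bigr\rangle_t
=\tfrac1{12}|Q(\ba,\ba)|^2-\tfrac12|Q(\ba,\bar\ba)|^2 .
\]
On $|\ba|=1$, the variables $Y_1+iY_2=2a_x\bar a_y$ and $Y_3=|a_x|^2-|a_y|^2$
range over the unit sphere. In these variables,
\[
-48K=5(1+Y_3)^2+45\epsilon^2(1-Y_3)^2+(20-30\epsilon)Y_1^2-(4+42\epsilon)Y_2^2 .
\]
Eliminating $Y_1^2$ gives
\begin{equation}\label{eq:K}
16K=\text{const}+4(2+\epsilon)Y_2^2
+5(1+\epsilon)(1-3\epsilon)\Bigl(Y_3-\frac{1+3\epsilon}{3+3\epsilon}\Bigr)^2 .
\end{equation}

Consider the section $\{y=0,\ p_y>0\}$. It maps onto the sphere minus the pole
$Y_3=1$, preserving area up to a constant factor. On compact subsets, its return
map is analytic in $(\epsilon,\sqrt h)$ and in the point. Up to an error
$O(h^{3/2})$, it equals the flow of $K$ over the time $2\pi h$. The averaging
transformation changes only the error term, because the map is
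$\mathrm{id}+O(h)$.

For $\epsilon\in E$, both coefficients in Eq.~\eqref{eq:K} are positive. In the
hemisphere $Y_1>0$, the levels of $K$ near its minimum project to concentric
ellipses $\mathbf c+R\,\mathbf v(\phi)$ in the $(Y_2,Y_3)$-plane. The area form
is $\Phi\,dY_2\,dY_3$, with $\Phi=(1-Y_2^2-Y_3^2)^{-1/2}$. The period of the flow
of $K$ is therefore proportional to
\[
\int_0^{2\pi}\Phi\bigl(\mathbf c+R\,\mathbf v(\phi)\bigr)\,d\phi .
\]
This function of $R$ is even. It has a positive second derivative, because the
Hessian of $\Phi$ is positive definite. Its first derivative is thus positive
for $R>0$.

Choose action--angle variables $(\theta,w)$ for $K$, analytic in $\epsilon$, on a
small annulus $w_-\le w\le w_+$ around the minimum. The return map advances
$\theta$ by $h\,\Omega_\epsilon(w)+O(h^{3/2})$, where $\Omega_\epsilon>0$ and
$\Omega_\epsilon'\ne0$. Fix $\bar w\in(w_-,w_+)$ and put
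$\eta=h\,\Omega_\epsilon(\bar w)$ and
$\varpi_\epsilon=\Omega_\epsilon/\Omega_\epsilon(\bar w)$. The return map becomes
\begin{equation}\label{eq:low}
\theta_1=\theta+\eta\,\varpi_\epsilon(w)+O(\eta^{3/2}),\qquad
w_1=w+O(\eta^{3/2}),
\end{equation}
uniformly on a complex neighborhood. For small $\eta>0$, this is a twist family
with respect to either parameter, $\epsilon$ or $\eta$.

\emph{Step 2: continuation in $\epsilon$.}
Apply Eq.~\eqref{eq:rotation} with $n=\lfloor\eta^{-5/4}\rfloor$ to an invariant
circle in the annulus. Over $n$ iterates, $w$ changes by $O(\eta^{1/4})$. Hence,
at every point of the circle,
\begin{equation}\label{eq:confine}
\rho/\eta=\varpi_\epsilon(w)+O(\eta^{1/4}).
\end{equation}
Choose $c>0$ with $|\varpi_\epsilon(w_\pm)-1|\ge3c$ for all $\epsilon\in E$. Then
choose a small $\eta_0$ such that the error in Eq.~\eqref{eq:confine} is less
than $c$ for $\eta<\eta_0$. A circle with $|\rho/\eta-1|<2c$ cannot touch
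$w=w_\pm$.

Fix $\eta<\eta_0$ and $\rho\in2\pi\Q$ with $|\rho/\eta-1|<2c$.
Lemma~\ref{lem:dichotomy} applies with the parameter $\epsilon$ and
$\cK=E\times\T\times[w_-,w_+]$. The resulting set $S_\rho(\eta)$ is finite or
equal to $E$.

\emph{Step 3: $S_\rho(\eta)$ is finite.}
We use the Poincar\'e--Melnikov argument. If $S_\rho(\eta)=E$, then near
$\epsilon=-1/3$ there is an analytic family of closed orbits, indexed by
$(\epsilon,\theta)$, with periods $T$ and energies
$h(\epsilon)=\eta/\Omega_\epsilon(\bar w)$. The first variation of the action
$\mathcal S=\oint\mathbf p\cdot d\bq$ is
$\int_0^T\nabla H_\epsilon\cdot\partial\bx\,dt$. Since
$H_\epsilon(\bx)=h(\epsilon)$ and $\partial_\epsilon H_\epsilon=-y^3$, we obtain
\begin{equation}\label{eq:action}
\partial_\theta\mathcal S=0,\qquad
\partial_\epsilon\mathcal S=h'(\epsilon)\,T+\int_0^Ty^3\,dt .
\end{equation}

Set $\epsilon=-1/3$. The pure modes $A_\pm=0$ meet the section only at
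$Y_1=\mp1$, outside the annulus, so both modes oscillate. Their frequency ratio
is rational at every point of the resonant circle, and is therefore constant on
it. At small energy, each frequency is a strictly decreasing function of its
mode energy, and $A_++A_-=h$. It follows that $A_\pm$ and $T$ are constant on the
circle.

The orbits through the circle form an open and closed subset of one Liouville
torus, so they fill it. By Eq.~\eqref{eq:action}, $\int_0^Ty^3dt$ has the same
value on all of them. Since $y=(q_++q_-)/2$, the function
\[
\mathcal M(t_0)=\frac1T\int_0^T
\bigl[q_+^2(t)\,q_-(t+t_0)+q_+(t)\,q_-^2(t+t_0)\bigr]dt
\]
must be constant.

Let $\hat q_\pm(\Lambda)$ be the Fourier coefficients of $q_\pm$ at the frequency
$\Lambda$. Since $q_\pm^2=-\ddot q_\pm-q_\pm$, the coefficient of
$e^{i\Lambda t_0}$ in $\mathcal M$ is
\[
2(\Lambda^2-1)\,\overline{\hat q_+(\Lambda)}\,\hat q_-(\Lambda).
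\]
Each $q_\pm$ is a nonconstant affine function of a Jacobi function
$\operatorname{sn}^2$. The $k$th harmonic of $\operatorname{sn}^2$ is a nonzero
multiple of $k\mathsf q^k/(1-\mathsf q^{2k})$, where $0<\mathsf q<1$ is the
nome~\cite[Eq.~22.11.13]{DLMF}. No harmonic vanishes. Any common multiple
$\Lambda>1$ of the two frequencies therefore gives a nonzero coefficient of
$\mathcal M$. This contradiction shows that $S_\rho(\eta)$ is finite.

\emph{Step 4: the count.}
Let $\mathcal N$ be the union of the sets $S_\rho(\eta)$ over all rational
$\eta\in(0,\eta_0)$ and all $\rho\in2\pi\Q$ with $|\rho/\eta-1|<2c$. It is
countable.

Fix $\epsilon\in E$ and an open set $U$ containing the origin. Apply the twist
theorem to Eq.~\eqref{eq:low} on the subannulus $|\varpi_\epsilon-1|\le c$. The
map is exact, because it preserves area on a disc. For all small $\eta$ we
obtain KAM circles covering positive area, and Eq.~\eqref{eq:confine} shows that
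they satisfy $|\rho/\eta-1|<2c$.

Apply Lemma~\ref{lem:blocking} with the parameter $\eta\in[\eta_1/2,\eta_1]$,
where $\eta_1<\eta_0$ is so small that $\cT\subset U$. Part (a) gives
$\nu(U)\le2$. Together with the laws $A_\pm$ at $\epsilon=-1/3$, this proves
(iii).

If $\cT$ is not blocking, part (b) gives resonant circles with a single rotation
number $\rho$ for an interval of values of $\eta$, on which
$|\rho/\eta-1|<2c$. This interval contains a rational number, so
$\epsilon\in\mathcal N$. This proves (iv). \qed

\end{document}
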